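# Correlations and condensate fluctuations of a trapped Bose field at criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We relate the first-order correlation function of a harmonically trapped, interacting classical Bose field in three dimensions to the correlation length of the uniform gas. We prove that its decay is given by the line integral of the local inverse correlation length. The error bounds are explicit and hold for every interaction strength, above, at and below the critical point. It follows that the range of coherence at criticality is asymptotically much smaller than the Ginzburg length. It also follows that the trap exponent $\theta$ exists if and only if the bulk exponent $\nu$ does, with $\theta=2\nu/(1+2\nu)$. We further prove that the Binder cumulant of the condensate mode tends to 2 throughout the normal phase. Inside the critical window we calculate universal scaling functions by an expansion in $\epsilon=4-d$, and find the critical Binder cumulant $2-\epsilon/20-0.0822\,\epsilon^2+O(\epsilon^3)$.

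## I. Introduction

A continuous phase transition is marked by a length that grows without bound. The exponent $\nu$ governing this growth is universal, and for the Bose gas it should take the 3D XY value $0.6717(1)$ [1]. Atomic gases allow this length to be observed directly. Donner *et al.* [2] obtained $\nu=0.67\pm0.13$ from two-point correlations, and Paquiez *et al.* [3] have recently measured scaling functions across the superfluid transition. Both experiments use harmonic traps, in which only part of the cloud can be critical.

Bezett and Blakie [4] studied this situation with classical field simulations. They fitted the correlation between points placed symmetrically about the trap center to the form for a uniform gas, and found $\nu=0.8\pm0.12$. They identified the Ginzburg length, the diameter of the strongly fluctuating region, as the scale controlling finite-size effects. They also introduced a Binder cumulant for the trapped condensate mode. Its value of about 1.03 at their fitted transition suggested a critical value well below the 1.243 of the uniform gas.

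The present theory of such systems is trap-size scaling. Following Damle *et al.* [5], Campostrini and Vicari [6] argued from a scaling ansatz that the critical correlation length grows as the trap size to the power $\theta=2\nu/(1+2\nu)$. Quantum Monte Carlo calculations support this and give scaling curves numerically [7]. The idea that correlations decay at a locally defined rate, with a self-consistent crossover length, is a standard heuristic for inhomogeneous critical systems [8]. Rigorous results of a related kind exist for slowly varying spin systems in a nearly Gaussian, low-temperature regime [9], and for planar gradient percolation [10]. We know of no proof for the interacting 3D Bose field at criticality, and no analytic calculation of its trap scaling functions at the interacting fixed point.

Here we address both gaps. Our main result is a two-sided, non-perturbative bound on the correlation function studied in Refs. [2,4]. It assumes no scaling hypothesis, and it determines the finite-size length up to a logarithm. We then calculate the correlation length and Binder cumulant within the critical window.

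Section II introduces the model and the inequalities we need. Sections III A and III B contain the rigorous results. Section III C contains the $\epsilon$ expansion, which is a perturbative calculation. Section IV concludes.

## II. Formalism

### A. Classical field model

We use the grand canonical classical field description, cut off on a cubic grid of spacing $h$, which we take as the unit of length. After rescaling the field, the equilibrium weight is $e^{-S}$ with

$$
S=\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2+\sum_x\Big(\tau_x|\psi_x|^2+\frac u2|\psi_x|^4\Big). \tag{1}
$$

For a harmonic trap,

$$
\tau_x=\tau_0+\sum_{j=1}^3w_j^2x_j^2 . \tag{2}
$$

For atoms of mass $M$ and scattering length $a_s>0$, the parameters are $\tau_0=-2Mh^2\mu/\hbar^2$, $w_j=Mh^2\omega_j/\hbar$ and $u=32\pi^2a_sh/\lambda_{\rm dB}^2$.

We set $\psi=0$ outside a finite set $D\subset\mathbb Z^3$. The one-body density matrix is $G_D(x,y)=\langle\psi_x\bar\psi_y\rangle$, and $G$ denotes its limit as $D\uparrow\mathbb Z^3$. In Sec. II B the profile $\tau_x\ge\tau_0$ is arbitrary.

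### B. Correlation inequalities

#### 1. Known inequalities

Ginibre's inequality [11] states that the quantities $\mathrm{Re}\,\psi_x\bar\psi_y$, including $x=y$, have non-negative means and covariances. Hence $G_D$ is non-negative, decreases when any $\tau_z$ is raised, and increases with $D$.

The Simon-Lieb-Rivasseau inequality [12,13] states that, for $x\in Q\subset D$ and $y\notin Q$,

$$
G_D(x,y)\le\sum_{z\in Q,\ z'\notin Q,\ |z-z'|=1}G_Q(x,z)\,G_D(z',y). \tag{3}
$$

Write $G_{ij}=G_D(x_i,x_j)$. The Gaussian and first skeleton inequalities [13,14] are

$$
0\le G_{13}G_{24}+G_{14}G_{23}-\langle\psi_1\psi_2\bar\psi_3\bar\psi_4\rangle\le2u\sum_zG_{1z}G_{2z}G_{3z}G_{4z}. \tag{4}
$$

The left inequality implies

$$
-\partial G_D(x,y)/\partial\tau_z\le G_D(x,z)G_D(z,y). \tag{5}
$$

To fix the constants for a complex field, we recall how these follow from the random walk representation [13]. Put $W(n)=\sum_z[(6+\tau_z)n_z+un_z^2/2]$ with $n_z=|\psi_z|^2$, and $Z_D(\ell)=\langle e^{W(n)-W(n+\ell)}\rangle$. A superscript $\ell$ denotes the replacement $\tau\to\tau+u\ell$, so that $Z_D(\ell+\ell')=Z_D(\ell)Z_D^\ell(\ell')$. The representation reads

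$$
G_D(x,y)=\int_{x\to y}Z_D(\ell),\qquad 
\langle\psi_1\psi_2\bar\psi_3\bar\psi_4\rangle=\int_{1\to3}Z_D(\ell)\,G^\ell_{24}+(3\leftrightarrow4). \tag{6}
$$

Here one sums over nearest-neighbor walks in $D$ and integrates a waiting time over $(0,\infty)$ at each visit. The total time spent at $z$ is $\ell_z$.

The left side of (4) follows from $G^\ell\le G$. Equation (5) then gives $G_{24}-G^\ell_{24}\le u\sum_z\ell_zG_{2z}G_{4z}$. Splitting the walk at $z$ gives $\int_{1\to3}\ell_zZ_D\le G_{1z}G_{3z}$, and the right side of (4) follows. For (3), split the walk at its first exit from $Q$ and use $Z_D(\ell)\le Z_Q(\ell)$ for $\ell$ supported in $Q$. This last bound holds because

$$
-\ln Z_D(\ell)=\int_0^1d\sigma\sum_z\ell_z\big[6+\tau_z+u\sigma\ell_z+uG_D^{\sigma\ell}(z,z)\big]
$$

increases with $D$.

#### 2. A bound on the density

We claim that

$$
G_D(x,y)\le\rho\equiv\max(1,-\tau_0/u). \tag{7}
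$$

By monotonicity and the Cauchy-Schwarz inequality, it suffices to treat $x=y$ and $\tau_x\equiv\tau_0$. Integration by parts and Ginibre's inequality give, for $x\in D$,

$$
\big[-\Delta_x+\tau_0+uG_D(x,x)\big]G_D(x,y)\le\delta_{xy}, \tag{8}
$$

where $\Delta$ is the lattice Laplacian.

Take $x=y$ at a site of maximal density $\bar n$. The Laplacian term is then non-negative, so $(\tau_0+u\bar n)\bar n\le1$. The infinite-volume limit is therefore finite. It is translation invariant and satisfies (8) with a constant density $\bar n$.

If $\tau_0+u\bar n\le0$, then (7) holds. Otherwise iteration of (8) gives $G\le(-\Delta+\tau_0+u\bar n)^{-1}$ pointwise. In that case $\bar n\le(-\Delta)^{-1}(0,0)=0.2527\ldots<1$, which proves (7).

#### 3. Chaining correlations

For any three sites,

$$
G_D(x,y)\,G_D(y,z)\le3\rho\,G_D(x,z). \tag{9}
$$

The analogue for spins of unit length is known (e.g. see [15]). Here we must also control the unbounded amplitude at $y$.

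Put $\alpha=\psi_x\bar\psi_y$ and $\alpha'=\psi_z\bar\psi_y$. Then

$$
|\psi_y|^2\,\mathrm{Re}\,\psi_x\bar\psi_z=\mathrm{Re}\,\alpha\,\mathrm{Re}\,\alpha'+\mathrm{Im}\,\alpha\,\mathrm{Im}\,\alpha'.
$$

The first term has mean at least $G_D(x,y)G_D(y,z)$, by Ginibre's inequality. For the second, use the global phase symmetry to set $\psi_y>0$, and condition on all $\mathrm{Re}\,\psi$ and $|\mathrm{Im}\,\psi|$. The signs of $\mathrm{Im}\,\psi$ then form a zero-field Ising ferromagnet, so this term has non-negative mean. Thus

$$
\langle|\psi_y|^2\psi_x\bar\psi_z\rangle\ge G_D(x,y)G_D(y,z). \tag{10}
$$

Now raise $\tau_y$ by $s\ge0$ and call the resulting density matrix $G_s$. Equations (5) and (7) give $G_s(x,y)\ge e^{-\rho s}G_D(x,y)$, and likewise for the pair $(y,z)$. Applying (10) to $G_s$, we find

$$
-\partial_s\big[e^{-\rho s}G_s(x,z)\big]\ge e^{-\rho s}G_s(x,y)G_s(y,z)\ge e^{-3\rho s}G_D(x,y)G_D(y,z).
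$$

Integration over $s\in(0,\infty)$ proves (9). Equations (3), (7) and (9) all pass to infinite volume.

### C. Correlation length of the uniform gas

Let $G^{\rm u}(x)=G(0,x)$ for a constant profile $\tau\ge\tau_0$. It is strictly positive by (6). By (9), the sequence $-\ln[G^{\rm u}(ne_1)/3\rho]$ is subadditive. The inverse correlation length therefore exists:

$$
m=\xi^{-1}=-\lim_{n\to\infty}\frac{\ln G^{\rm u}(ne_1)}n=\inf_n\frac{-\ln[G^{\rm u}(ne_1)/3\rho]}{n}. \tag{11}
$$

It is finite, non-negative and non-decreasing in $\tau$. If $x_1=n$, reflection symmetry and (9) give $G^{\rm u}(x)^2\le3\rho\,G^{\rm u}(2ne_1)$. Hence

$$
G^{\rm u}(x)\le3\rho\,e^{-m|x|_\infty}. \tag{12}
$$

Let $Q_n$ be the cube $|x|_\infty\le n$. Let $\Phi_n$ be the sum of $G_{Q_n}(0,z)$ over the $6(2n+1)^2$ bonds $zz'$ that leave it. Iterating (3) gives $G^{\rm u}(k(n+1)e_1)\le\rho\,\Phi_n^k$. Letting $k\to\infty$, and using (12) for the upper bound, we obtain

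$$
e^{-m(n+1)}\le\Phi_n\le18\rho(2n+1)^2e^{-mn}. \tag{13}
$$

By cubic symmetry there is thus a site $z\in Q_n$ with $z_1=n$ and

$$
G_{Q_n}(0,z)\ge\frac{e^{-m(n+1)}}{6(2n+1)^2}. \tag{14}
$$

The critical point is $\tau_c=\inf\{\tau:m>0\}$. Equation (8) gives $\tau_c\le0$. By (13), $m>0$ exactly when some $\Phi_n<1$. That condition also forces exponential decay on large tori, so the long-range order proved in [16] for sufficiently negative $\tau$ shows that $\tau_c$ is finite.

The condition $\Phi_n<1$ is open in $\tau$, so $m$ vanishes at $\tau_c$. By (11), $m$ is an infimum, over $n$ and $D$, of continuous functions of $\tau$. It is therefore upper semicontinuous, and $m\to0$ as $\tau\downarrow\tau_c$.

From now on we write $m(t)$ as a function of $t=\tau-\tau_c$. In the trap, $t=\tau_0-\tau_c$ refers to the center. Note that $m(t)=0$ for $t\le0$.

## III. Results

### A. Spatial correlations in the trap

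As in Refs. [2,4], we consider two points placed symmetrically on a principal axis. Write $w=w_1$ and $\kappa=(w_1^2+w_2^2+w_3^2)^{1/2}/w$, and define

$$
g(r)=\frac{G(-re_1,re_1)}{\rho},\qquad A(r)=\int_0^r m(t+w^2s^2)\,ds. \tag{15}
$$

**Theorem 1.** *For all $u>0$, all real $t$, all trap frequencies and all integers $1\le n\le r$,*

$$
2\Big(1-\frac1n\Big)A(r-n)-E\ \le\ -\ln g(r)\ \le\ 2\Big(1+\frac1n\Big)A(r+Kn)+E, \tag{16}
$$

*where $K=2\kappa+4$ and $E=(2r/n)\ln(288\rho n^2)$.*

The integer $n$ is a coarse-graining length that we are free to choose. No constant in (16) diverges at the critical point.

*Proof.* Put $m_s=m(t+w^2s^2)$ for $s\ge0$, and $m_s=0$ for $s<0$. This is non-decreasing in $s$.

We first bound $g$ from above. For $j,k\ge0$ let

$$
Y(j,k)=\sup\{G(x,y):x_1\le-j,\ y_1\ge k\}\le\rho .
$$

If $j\ge n+1$, the cube $x+Q_n$ does not contain $y$, and on it $\tau_z\ge\tau_0+w^2(j-n)^2$. Equations (3) and (13), with monotonicity, give

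$$
Y(j,k)\le162\rho n^2\,e^{-nm_{j-n}}\,Y(j-n-1,k). \tag{17}
$$

The same recursion holds in $k$. Starting from $j=k=r$, apply it $p=\lfloor r/(n+1)\rfloor$ times in each variable.

At each step $(n+1)m_{j-n}\ge\int_{j-2n-1}^{j-n}m_s\,ds$, and these $p$ intervals cover $[0,r-n]$. Hence

$$
g(r)\le(162\rho n^2)^{2p}\exp\Big[-\frac{2n}{n+1}A(r-n)\Big],
$$

which implies the left inequality in (16).

To bound $g$ from below, now take $p=\lfloor r/n\rfloor$ and write $r=n_1+\dots+n_p$ with $n\le n_i<2n$. Set $c_0=-r$ and $c_i=c_{i-1}+2n_i$. The two cubes of radius $n_i$ centered at $c_{i-1}e_1$ and $c_ie_1$ share a face. On both of them,

$$
\tau_z\le\tau_0+w^2s_i^2,\qquad s_i=\max(|c_{i-1}|,|c_i|)+\kappa n_i .
$$

Apply (14) and its mirror image at this common value of $\tau$. By monotonicity, there is a point on the shared face whose correlation in the trap with each of the two centers is at least $e^{-(n_i+1)m_{s_i}}/96n^2$.

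We thus have a chain of $2p$ links from $-re_1$ to $re_1$. Joining them with (9) gives

$$
g(r)\ge(288\rho n^2)^{-2p}\exp\Big[-\sum_i2(n_i+1)m_{s_i}\Big].
$$

For $s\in[c_{i-1},c_i]$ we have $s_i\le|s|+Kn$. The sum in the exponent is therefore at most

$$
\Big(1+\frac1n\Big)\int_{-r}^rm_{|s|+Kn}\,ds\le2\Big(1+\frac1n\Big)A(r+Kn).
$$

This proves the right inequality. ∎

#### 1. Large traps and the scaling regime

The thermodynamic limit is $w\to0$ at fixed $t$, $u$ and trap shape. Choosing $n=\lceil w^{-1/2}\rceil$ in (16), we obtain for every $\sigma>0$

$$
-w\ln g(\lfloor\sigma/w\rfloor)=2\int_0^\sigma\frac{ds}{\xi(t+s^2)}+O\big(w^{1/2}\ln w^{-1}\big). \tag{18}
$$

Differentiating the limit in $\sigma$ recovers $\xi(t+\sigma^2)$ wherever $m$ is continuous. The correlations at one value of the chemical potential thus determine the bulk correlation length at lower values.

Suppose next that $m(t)\sim m_0t^\nu$ as $t\downarrow0$, where $\sim$ means that the ratio tends to one. Take any limit with $t\ge0$, $r\ge2$, $t+w^2r^2\to0$ and $rm_r/\ln r\to\infty$, and choose $n=\lceil\delta r\rceil$.

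We have $A(r)\ge\frac12rm_{r/2}\ge c\,rm_r$ for a constant $c>0$. So $E=o(A(r))$, and the shifts of argument in (16) change $A$ by a relative amount $O(\delta)$. Letting $\delta\to0$ gives

$$
-\ln g(r)\sim2m_0\int_0^r(t+w^2s^2)^\nu\,ds . \tag{19}
$$

This reduces to the simple exponential decay fitted in Refs. [2,4] only when $w^2r^2\ll t$. At the critical point the right side is $2m_0w^{2\nu}r^{1+2\nu}/(1+2\nu)$. The exponent $\nu$ then appears in the shape of the tail, as the power $1+2\nu\approx2.34$.

#### 2. Finite-size effects

We now drop the assumption of a power law. Let

$$
R=\sup\{s>0:\ s\,m(t+w^2s^2)\le1\} \tag{20}
$$

be the distance from the center at which the local correlation length equals that distance.

If $(K+1)r<R$, then $A((K+1)r)\le1$. Taking $n=r$ in (16) gives

$$
g(r)\ge e^{-4}(288\rho)^{-2}\,r^{-4}. \tag{21}
$$

For $r\ge8$, taking $n=\lceil r/4\rceil$ gives

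$$
g(r)\le(288\rho r^2)^8\exp(-rm_{r/4}/4). \tag{22}
$$

When $r\ge8R$ we have $m_{r/4}\ge m_{2R}>1/(2R)$, so the exponential is at most $e^{-r/8R}$.

Coherence thus decays no faster than a power out to a distance of order $R$, and at least exponentially beyond it. Define the coherence radius $r_c$ as the largest $r$ with $g(r)\ge r^{-5}$; any power above 4 would serve. For large $R$, Eqs. (21) and (22) give

$$
R/C\le r_c\le CR\ln R, \tag{23}
$$

where $C$ depends only on $\kappa$ and $\rho$.

Now set $t=0$. Since $m(0^+)=0$, we have $R\to\infty$ as $w\to0$. There are two consequences.

First, *the coherence radius is asymptotically negligible compared with the Ginzburg length.* That length [4] is $L=8\sqrt2\pi a_sk_BT/\hbar\omega_1$, which equals $u/(\sqrt2w)$ in our units. For any $\delta>0$ and $r\ge\delta/w$ we have $m_{r/4}\ge m(\delta^2/16)>0$. Equation (22) then excludes $r_c\ge\delta/w$ for small $w$, so $r_c/L\to0$. By (18), the coherence across the Ginzburg region is exponentially small in $L$.

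Second, *the limit $\theta=\lim_{w\to0}\ln r_c/\ln w^{-1}$ exists in $(0,1)$ if and only if $\nu=\lim_{t\downarrow0}\ln m(t)/\ln t$ exists in $(0,\infty)$, and then*

$$
\theta=\frac{2\nu}{1+2\nu}. \tag{24}
$$

By (23) we may replace $r_c$ with $R$ in the definition of $\theta$. Suppose that $\nu$ exists, and put $s=w^{-\theta'}$ with $0<\theta'<1$. Then $s\,m(w^2s^2)=w^{2\nu-(1+2\nu)\theta'+o(1)}$. This tends to zero for $\theta'$ below the value (24) and to infinity above it, which proves one direction.

Conversely, given a small $t'>0$, choose $w=\sqrt{t'}\,m(t')$. For this trap $R=1/m(t')$ exactly. With $\nu'=\ln m(t')/\ln t'$, it follows that $\ln R/\ln w^{-1}=2\nu'/(1+2\nu')$. If the left side converges to a limit in $(0,1)$, then $\nu'$ converges, and (24) holds.

This proves, for the coherence radius, the exponent relation predicted in Ref. [6].

### B. Condensate number fluctuations in the normal phase

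Let $\lambda_0$ be the largest eigenvalue of the density matrix. Its normalized eigenfunction $f\ge0$ is the Penrose-Onsager condensate mode. With $X=\sum_xf(x)\psi_x$, the generalized Binder cumulant of Ref. [4] is

$$
C_b=\langle|X|^4\rangle/\langle|X|^2\rangle^2 . \tag{25}
$$

**Theorem 2.** *Fix $t>0$, $u$ and the trap shape. There is a constant $C$ such that, for $w\le1$ and every sufficiently large cube $D$,*

$$
0\le2-C_b\le Cw^{3/2}. \tag{26}
$$

*Proof.* Summing (4) against four copies of $f$ gives

$$
0\le2-C_b\le2u\lambda_0^2\sum_xf(x)^4 .
$$

Let $G^{\rm u}$ refer to the uniform gas at $t$. It decays exponentially, by (12). With $\chi=\sum_xG^{\rm u}(x)$, monotonicity gives

$$
\lambda_0\le\chi-\tfrac12\sum_{x,y}G^{\rm u}(x-y)[f(x)-f(y)]^2\le\chi-G^{\rm u}(e_1)\|\nabla f\|_2^2 .
$$

For a lower bound, switch the trap on gradually and integrate (5):

$$
G(x,y)\ge G^{\rm u}(x-y)-\kappa^2w^2\sum_z|z|^2G^{\rm u}(x-z)G^{\rm u}(z-y).
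$$

Test this on the normalized function proportional to $e^{-w|x|^2/2}$. The first term contributes $\chi-O(w)$ and the second $O(w)$. Hence $\lambda_0\ge\chi-O(w)$ for large $D$, and so $\|\nabla f\|_2^2=O(w)$.

Finally, the lattice Sobolev inequality gives $\sum f^4\le\|f\|_2\|f\|_6^3\le C'\|\nabla f\|_2^3=O(w^{3/2})$. ∎

In a large trap, therefore, a value such as 1.03 or 1.243 cannot occur at any fixed distance above the transition.

### C. Universal scaling functions in the critical window

The logarithmic errors in Theorem 1 hide quantities of order one on the scale $R$. To calculate these we use the continuum form of (1), with an isotropic trap, in $d=4-\epsilon$ dimensions. The approach follows the finite-size calculation for a torus [17]. Its results are formal expansions in $\epsilon$.

#### 1. One-loop density matrix

We use dimensional regularization and minimal subtraction, so the bulk critical point is $t=0$. The combination $t+w^2x^2$ is a source for $|\psi|^2$, so $t$ and $w^2$ are renormalized by the same factor $Z_t$.

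Below, $t$, $w$ and $u$ are renormalized at the momentum $\sqrt{2w}$. In terms of $v=u(4\pi)^{-d/2}(2w)^{-\epsilon/2}$, the standard bulk results [18] are

$$
Z_t=1+\frac{4v}\epsilon+\dots,\qquad Z_u=1+\frac{10v}\epsilon+\dots,\qquad\beta(v)=-\epsilon v+10v^2-60v^3+\dots
$$

As $w\to0$ the coupling flows to

$$
v^*=\frac\epsilon{10}+\frac{3\epsilon^2}{50}+O(\epsilon^3). \tag{27}
$$

Choose units with $w=1$ and put $a=(t+d)/2$. Mehler's formula gives the free propagator as

$$
G_0(x,y)=\frac12\int_0^1\frac{q^{a-1}\,dq}{[\pi(1-q^2)]^{d/2}}\exp\Big(-\frac{b\,x_+^2}2-\frac{x_-^2}{2b}\Big), \tag{28}
$$

where $b=(1-q)/(1+q)$ and $x_\pm=(x\pm y)/\sqrt2$.

The radial oscillator states $\varphi_n$ have eigenvalues $2a+4n$. With $c_n=\Gamma(n+d/2)/[n!\,\Gamma(d/2)]$, they satisfy

$$
\int\varphi_0\varphi_ne^{-bx^2}=\sqrt{c_n}\;b^n(1+b)^{-n-d/2}. \tag{29}
$$

The self-energy $2uG_0(x,x)$ therefore has matrix elements

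$$
\langle n|2uG_0|0\rangle=4v\,2^{-n}\sqrt{c_n}\;B(a,\,n+1-d/2), \tag{30}
$$

where $B$ is Euler's beta function.

Only $n=0$ and $n=1$ have poles. Put $H=H(a)=\gamma+\Gamma'(a)/\Gamma(a)$, with $\gamma$ Euler's constant. Up to $O(\epsilon)$,

$$
B\big(a,\tfrac\epsilon2\big)=\frac2\epsilon-H,\qquad B\big(a,\tfrac\epsilon2-1\big)=-\frac{2(a-1)}\epsilon-1+(a-1)(H-1).
$$

Since $\langle0|x^2|0\rangle=d/2$ and $\langle1|x^2|0\rangle=-\sqrt{c_1}$, both poles are canceled by the counterterm $(4v/\epsilon)(t+x^2)$. First-order perturbation theory then gives

$$
\lambda_0^{-1}=2a+4v(a-1)(H-1)-2v, \tag{31}
$$

$$
f=\varphi_0+\frac{vH\sqrt{c_1}}2\,\varphi_1-v\sum_{n\ge2}\frac{\sqrt{c_n}}{n2^n}B(a,n-1)\,\varphi_n. \tag{32}
$$

#### 2. Correlation length

The density matrix provides a correlation length that needs no fit:

$$
\xi_{\rm tr}^2=\frac{\langle x^2\rangle_f}d\Big(\frac{\lambda_0}{\lambda_1}-1\Big). \tag{33}
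$$

Here $\lambda_1$ is the occupation of the dipole mode. This is the trap analogue of the usual two-momentum estimator on a torus.

For the dipole state, the mean of $e^{-bx^2}$ is $(1+b)^{-1-d/2}$. It follows that

$$
\lambda_1^{-1}-\lambda_0^{-1}=2-2vB(a,\epsilon/2)+4v/\epsilon=2(1+vH).
$$

Equation (32) gives $\langle x^2\rangle_f=(d/2)(1-vH)$. The two corrections cancel in (33), so $\xi_{\rm tr}^2=\lambda_0$ to this order.

Let $R_0$ be the length (20) at $t=0$. The bulk one-loop result is $m^2=t+2vt[\ln(t/2)+\gamma-1]$, which gives $R_0^2=1+v(1+\ln2-\gamma)$. In terms of the scaling variable $y=t/(w^2R_0^2)$, Eq. (31) at $v=v^*$ becomes

$$
\frac{R_0^2}{\xi_{\rm tr}^2}=4-\epsilon+y+\frac\epsilon5\Big\{(y+2)\Big[H\Big(2+\frac y2\Big)-\gamma+\ln2\Big]-1\Big\}+O(\epsilon^2). \tag{34}
$$

This function contains no non-universal constants. For large $y$ it behaves as $y+(\epsilon/5)\,y\ln y$, the expansion of the bulk law $y^{2\nu}$ with $\nu=1/2+\epsilon/10$. At $y=0$ it equals $4-0.754\,\epsilon$, so that $\xi_{\rm tr}\approx0.55R_0$ at $\epsilon=1$.

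#### 3. The generalized Binder cumulant

Because $f$ is an eigenfunction of the full propagator, each external leg of the four-point function contributes a factor $\lambda_0$. Hence

$$
2-C_b=2\lambda_0^2\Big[Z_uu\int f^4-5u^2J\Big]+O(v^3),\qquad J=\iint\varphi_0(x)^2G_0(x,y)^2\varphi_0(y)^2 .
$$

Equation (29) at $b=1$, together with (32), gives

$$
u\int f^4=4v\,[1+2vH-4vF(a)],\qquad F(a)=\sum_{n\ge2}\frac{n+1}{n4^n}B(a,n-1).
$$

The integrals over $x_\pm$ in $J$ are Gaussian. With $p=(q_1+q_2)/2$, they leave

$$
u^2J=4v^2\int_0^1\!\!\int_0^1\frac{(q_1q_2)^{a-1}\,dq_1dq_2}{(1-p^2)^{d/2}}=4v^2\Big[\frac2\epsilon+P(a)+O(\epsilon)\Big], \tag{35}
$$

which defines $P(a)$. The pole is canceled by $Z_u$, and we obtain

$$
C_b=2-8v\lambda_0^2\,\big[1+2vH(a)-4vF(a)-5vP(a)\big]+O(\epsilon^3). \tag{36}
$$

With (27) and (31), this gives the scaling function of the Binder cumulant to second order.

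At the critical point, $\lambda_0^{-1}=4-\epsilon-2v$, and we may set $a=2$ inside the bracket, where $H(2)=1$. Let $\ell=\ln(4/3)$. Since $B(2,n-1)=1/[n(n-1)]$, partial fractions give

$$
F(2)=\sum_{n\ge2}4^{-n}\Big(\frac2{n-1}-\frac2n-\frac1{n^2}\Big)=\frac34-\frac32\ell-\mathrm{Li}_2\big(\tfrac14\big).
$$

In (35), integrating over $q_1-q_2$ leaves the weight $\frac83p^3$ for $p<\frac12$, and $\frac43(1-p)(2p^2+2p-1)$ for $p>\frac12$. The first range contributes $\frac49-\frac43\ell$. The second contributes

$$
\frac2\epsilon-\frac13\int_{1/2}^1\frac{5p+7}{(1+p)^2}\,dp=\frac2\epsilon-\frac19-\frac53\ell .
$$

Thus $P(2)=\frac13-3\ell$. Substituting into (36) gives the universal critical value

$$
C_b^*=2-\frac\epsilon{20}\Big\{1+\Big[\frac{14}{15}+\frac{21}{10}\ln\frac43+\frac25\mathrm{Li}_2\big(\tfrac14\big)\Big]\epsilon\Big\}+O(\epsilon^3). \tag{37}
$$

Numerically, $C_b^*=2-0.05\,\epsilon-0.0822\,\epsilon^2+O(\epsilon^3)$. The successive truncations at $\epsilon=1$ are 1.95 and 1.87. The second term exceeds the first, so we attach no error bar. Both estimates lie far above the uniform value 1.243, opposite to the suggestion of Ref. [4].

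The reason is the zero-point energy of the trap, which keeps the lowest mode stiff at the bulk critical point. Equations (34) and (36) apply at fixed $y>-4$. The mode becomes soft only near $y=-4$, where to leading order $|X|^2$ has the weight $\exp(-2a|X|^2-2v|X|^4)$. It is there that $C_b$ falls from 2 to 1. This suggests that the fitted transition in Ref. [4], where $C_b\approx1.03$, lies on the condensed side of the bulk critical point.

## IV. Conclusions and outlook

We have proved that first-order coherence in a trapped classical Bose field decays according to the integral of the local inverse correlation length, with errors controlled through the critical point. The finite-size scale is the self-consistent length $R$, which is asymptotically much smaller than the Ginzburg length. The relation between the trap and bulk exponents follows without a scaling ansatz. Within the critical window, the $\epsilon$ expansion gives explicit crossover functions of the kind called for in Ref. [4].

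The theorems concern the grand canonical classical field with a grid cutoff. Their transfer to the oscillator-basis cutoff and microcanonical sampling of Ref. [4], or to the quantum gas, rests on universality. They relate $\theta$ to $\nu$ but do not prove that $\nu$ exists or determine its value. It would be useful to remove the logarithm in (23) and to extend (37) to anisotropic traps. Equations (34) and (37) can be tested in classical field simulations by diagonalizing the density matrix at the bulk critical chemical potential.
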